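\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\g{{\mathfrak g}}
\newcommand\n{{\mathfrak n}}
\newcommand\p{{\mathfrak p}}
\newcommand\uu{{\mathfrak u}}
\newcommand\al{\alpha}
\newcommand\ov{\overline}
\newcommand\ssm{\smallsetminus}
\newcommand\noin{\noindent}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\HH}{\mathrm{H}}

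\begin{document}

\title[General position in Schubert calculus]
{General position in Schubert calculus and the Hitchin resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a single equation for general position in Schubert calculus.
For any complex semisimple group $G$, a tuple of flags makes all
Schubert problems transverse, on every $G/P$ and in every quantum
degree, if and only if an explicit resultant does not vanish. We prove
that the flags which fail for the classical problems on a fixed $G/P$
form a hypersurface, and we recognize its components among the factors
of the resultant by their gradients. For symplectic Grassmannians, the
test consists of cubic equations and one rank condition.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $0\leq k<n$, and let $\IG(n-k,2n)$ denote the Grassmannian of
isotropic $(n-k)$-planes in a complex symplectic vector space of
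dimension $2n$. Its Schubert classes are represented by the theta
polynomials of Buch, Kresch, and Tamvakis \cite{BKT2}, and their
equivariant lifts by the double theta polynomials of Tamvakis and
Wilson \cite{TW}. The structure constants of the theta polynomials
count the points on three Schubert varieties, provided that the three
reference flags are in general position. Kleiman's theorem \cite{Kl}
supplies such flags, one problem at a time, but it does not say which
they are.

The choice of flags has recently become central to the search for
Littlewood--Richardson rules. Hodges and Yin \cite{HY1} used random
flags to place the type A structure constants in the class
$\#\mathrm{P}$ under a hardness hypothesis, and then removed the
hypothesis \cite{HY2} by working with special flags over a valued
field. Other nonnegative formulas were found by Lam \cite{L} and by
Spink and Tewari \cite{ST}. One would like to have a rule of the kind
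in \cite{HY2} for theta polynomials, and in all Lie types. {\em We do
not obtain such a rule here.} We answer instead the question which
precedes it, in every Lie type and every quantum degree: exactly which
flags are in general position?

Throughout, $G$ is a connected complex semisimple group with Lie
algebra $\g$, which we identify with $\g^*$ by the Killing form
$\langle\ ,\,\rangle$. Let $\cB=G/B$ be the flag variety. A flag
$F\in\cB$ determines a Borel subalgebra of $\g$, whose nilradical
$\n_F$ is the cotangent space to $\cB$ at $F$. Fix an integer
$m\geq 3$ and distinct points $z_1,\ldots,z_m\in\C\subset\bP^1$, and
set $Y:=\cB^m$.

Let $X=G/P$ for a parabolic subgroup $P$. The orbits on $X$ of the
stabilizer of a flag $F$ are the Schubert cells $X^\circ_w(F)$, and
their closures are the Schubert varieties $X_w(F)$. A {\em Schubert
problem} on $X$ consists of a degree $d\in \HH_2(X,\Z)$ and a sequence
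$w=(w_1,\ldots,w_m)$ of indices of cells. It is {\em classical} if
$d=0$. Its {\em solutions} at $F=(F_1,\ldots,F_m)\in Y$ are the maps
$f:\bP^1\to X$ of degree $d$ with $f(z_a)\in X^\circ_{w_a}(F_a)$ for
all $a$, and its {\em expected dimension} is
\[
e(d,w):=\dim X+c_1(d)-\sum_{a=1}^m\codim X^\circ_{w_a},
\ \ \ \text{where} \ \ c_1(d):=\int_d c_1(T_X).
\]
The space $\Mor_d(X)$ of all maps of degree $d$ is smooth, of
dimension $\dim X+c_1(d)$ if it is not empty. We say that the problem
is {\em transverse at $F$} if the evaluation map $\Mor_d(X)\to X^m$ is
transverse to $\prod_a X^\circ_{w_a}(F_a)$. Any value of $e(d,w)$ is
allowed; when it is negative, transversality means that there are no
solutions.

For $\xi=(\xi_1,\ldots,\xi_m)$ in $T^*_FY=\bigoplus_a\n_{F_a}$, define
\[
\varphi_\xi(z):=\sum_{a=1}^m\frac{\xi_a}{z-z_a},
\ \ \ \text{and let} \ \ \
\cH(F):=\Big\{\xi\in T^*_FY\ \Big|\ \sum_{a=1}^m\xi_a=0\Big\}.
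\]
We call $\xi\in\cH(F)$ {\em nilpotent} if $\varphi_\xi(z)$ is
nilpotent for all $z\notin\{z_1,\ldots,z_m\}$. Following Drinfeld and
Laumon \cite{La}, we call $F$ {\em very stable} if $0$ is the only
nilpotent element of $\cH(F)$.

Let $p_1,\ldots,p_r$ be homogeneous generators of $\C[\g]^G$, where
$r$ is the rank of $G$, and let $d_1,\ldots,d_r$ be their degrees.
Denote by $\eta$ the sum of the heights of the positive roots, and set
\[
n_i:=(m-2)d_i-m+1 \ \ \ \text{and} \ \ \ D:=\prod_{i=1}^r d_i^{\,n_i}.
\]

\begin{defn}
\label{resdef}
The {\em Hitchin resultant} $\Delta(F)$ is the resultant of the
following homogeneous forms in $\xi\in T^*_FY$: the coordinates of
$\sum_a\xi_a$ in a fixed basis of $\g$, and, for $1\leq i\leq r$, the
coefficients of $z^j$, for $0\leq j<n_i$, in
\[
q_i(z):=p_i(\varphi_\xi(z))\prod_{a=1}^m(z-z_a)^{d_i-1}.
\]
\end{defn}

We check in \S\ref{ntr} that $q_i$ is a polynomial, that there are as
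many forms as variables, and that $\Delta$ is a section of $K_Y^{-D}$,
where $K_Y$ is the canonical bundle.

\begin{thm}
\label{mainthm}
The section $\Delta$ is not identically zero, and the following
conditions on $F\in Y$ are equivalent.

\medskip
\noin {\em (a)} $\Delta(F)\neq 0$.

\noin {\em (b)} $F$ is very stable.

\noin {\em (c)} Every Schubert problem on every $G/P$ is transverse at $F$.

\noin {\em (d)} Every Schubert problem on $G/B$ is transverse at $F$.

\noin {\em (e)} The finitely many Schubert problems on the spaces
$G/P$ with $c_1(d)\leq(m-2)\eta$ are transverse at $F$.

\medskip
\noin If these conditions hold and $e(d,w)=0$, then the number of maps
$f$ of degree $d$ with $f(z_a)\in X_{w_a}(F_a)$ for all $a$ is the
Gromov--Witten invariant $\langle[X_{w_1}],\ldots,[X_{w_m}]\rangle_d$.
\end{thm}

The invariants here are those with fixed marked points, which govern
the small quantum cohomology ring \cite[\S 10]{FP}. For three
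symplectic flags in $\C^{2n}$ we have
\[
D=\prod_{i=1}^n(2i)^{2i-2} \ \ \ \text{and} \ \ \
\eta=\frac{n(n+1)(4n-1)}{6}.
\]

We next fix $X=G/P$ and keep only the classical problems. Let
$Z_X\subset Y$ be the set of $F$ at which some classical Schubert
problem on $X$ is not transverse. For $x\in X$, let $\uu_x$ be the
nilradical of the Lie algebra $\p_x$ of the stabilizer of $x$. If
$C\subset Y$ is a hypersurface with reduced local equation $\delta$,
then its {\em gradient} at a smooth point $F$ is the tuple
$d\delta(F)\in\bigoplus_a\n_{F_a}$, which is well defined up to a
nonzero scalar.

\begin{thm}
\label{purethm}
The set $Z_X$ is closed and of pure codimension one in $Y$, and it is
a union of irreducible components of $\{\Delta=0\}$. A component $C$
of $\{\Delta=0\}$ lies in $Z_X$ if and only if its gradient
$(\xi_1,\ldots,\xi_m)$ at a general point of $C$ satisfies
$\xi_1,\ldots,\xi_m\in\uu_x$ for some $x\in X$.
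\end{thm}

A single Schubert problem may well fail only in high codimension, as
happens when one imposes two point conditions. According to Theorem
\ref{purethm}, every such failure lies on a hypersurface of failures
for the same space $X$. For symplectic Grassmannians the existence of
$x$ can be eliminated from the test, and the parameter $k$ of the
theta polynomials reappears as a rank.

\begin{thm}
\label{IGthm}
Let $G=\Sp_{2n}(\C)$, $0\leq k<n$, and $F\in Y$.

\medskip
\noin {\em (a)} All classical Schubert problems on the spaces
$\IG(n-j,2n)$, $0\leq j\leq k$, are transverse at $F$ if and only if
no nonzero $\xi\in\cH(F)$ satisfies
\begin{equation}
\label{cubic}
\xi_a\xi_b\xi_c=0 \ \ \text{for all} \ a,b,c
\ \ \ \text{and} \ \ \
\rank\,(\xi_a\xi_b)_{1\leq a,b\leq m}\leq 2k,
\end{equation}
where $(\xi_a\xi_b)$ is a block matrix of size $2nm$. The tuples $F$
which fail this test form the union of those components of
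$\{\Delta=0\}$ whose general gradient satisfies {\em (\ref{cubic})}.

\medskip
\noin {\em (b)} All Schubert problems of all degrees on these spaces
are transverse at $F$ if and only if no nonzero $\xi\in\cH(F)$
satisfies $\varphi_\xi^3=0$ and $\rank\varphi_\xi^2\leq 2k$ over
$\C(z)$.
\end{thm}

The first corollary is a counterpart, for general position, of the
quantum-to-classical principle of \cite{BKT1}. The second shows that
one integral tuple of moderate size serves for all $k$ and all degrees
at once.

\begin{cor}
\label{qccor}
If three symplectic flags make all classical Schubert problems on all
$\IG(n-k,2n)$ transverse, then they make the Schubert problems of all
degrees on the Lagrangian Grassmannian $\LG(n,2n)$ transverse.
\end{cor}

\begin{cor}
\label{intcor}
Fix root vectors $e_{-\al}$ and an order on the positive roots $\al$.
There are integers $0\leq t_{a,\al}\leq 2D\eta$ such that the flags
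$F_a=\prod_{\al}\exp(t_{a,\al}e_{-\al})B$ satisfy the conditions of
Theorem {\em \ref{mainthm}}. For $G=\Sp_{2n}(\C)$, these integers have
$O(mn^2\log(2n))$ binary digits.
\end{cor}

Several of our ingredients are well known. The coefficients of the
$q_i$ are the Hamiltonians of Hitchin's system \cite{Hi} on the
punctured line. The fact that nilpotent Higgs fields are the
obstructions to deforming a Borel reduction underlies the theorem of
Laumon, Faltings, and Ginzburg \cite{La, Fa, Gi} that the global
nilpotent cone is Lagrangian; see \cite{BKV} for the parabolic case.
The equivalence of (b), (c), and (d) in Theorem \ref{mainthm}, and
Proposition \ref{gradprop} below, translate this circle of ideas into
Schubert calculus. Pauly and Pe\'on-Nieto \cite{PP} characterized very
stable vector bundles by the finiteness of the Hitchin map on a
cotangent space, which is the property that a resultant detects. In
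degree zero, Lemma \ref{obslem} is the tangent space criterion used by
Belkale and Kumar \cite{BK} and Purbhoo \cite{Pu}. Our contributions
are the equation for Schubert calculus with its degree, the finite
test (e), the purity statement of Theorem \ref{purethm}, and the
criteria of Theorem \ref{IGthm}.

Section \ref{prelim} computes the obstruction to transversality. In
Section \ref{ntr} we construct $\Delta$, and attach a Schubert problem
of bounded degree to each nilpotent tuple. Theorems \ref{mainthm} and
\ref{purethm} are proved in Sections \ref{pfmain} and \ref{pfpure}.
Section \ref{symp} treats the symplectic Grassmannians, and factors
$\Delta$ completely in rank one.

\section{Preliminary results}
\label{prelim}

Fix a Schubert problem $(d,w)$ on $X=G/P$. For $x\in X$ we have
$T_xX=\g/\p_x$ and $T_x^*X=\uu_x$. If $x\in X^\circ_{w_a}(F_a)$, then
the conormal space to this cell at $x$ is $\uu_x\cap\n_{F_a}$. Given
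any map $f:\bP^1\to X$, define
\[
\cH(F,f):=\{\xi\in\cH(F)\ |\ \varphi_\xi(z)\in\uu_{f(z)}
\ \ \text{for general} \ z\}.
\]
If $f$ is constant with value $x$, then
$\cH(F,f)=\cH(F)\cap\uu_x^{\,m}$.

\begin{lemma}
\label{obslem}
Let $f$ be a solution at $F$. The evaluation map is transverse to
$\prod_aX^\circ_{w_a}(F_a)$ at $f$ if and only if $\cH(F,f)=0$.
\end{lemma}
\begin{proof}
Let $V:=f^*T_X$ and $S:=z_1+\cdots+z_m$. The tangent space to
$\Mor_d(X)$ at $f$ is $\HH^0(V)$. Transversality fails exactly when
some nonzero tuple of conormal vectors
$\xi_a\in\uu_{f(z_a)}\cap\n_{F_a}$ satisfies
\begin{equation}
\label{annih}
\sum_a\langle\xi_a,s(z_a)\rangle=0 \ \ \ \text{for all} \ s\in\HH^0(V).
\end{equation}
Apply Serre duality to the exact sequence
\[
\HH^0(V)\to\bigoplus_aV_{z_a}\to\HH^1(V(-S)).
\]
We find that the tuples in $\bigoplus_a\uu_{f(z_a)}$ which satisfy
(\ref{annih}) are the tuples of residues of global sections of
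$V^*\otimes K_{\bP^1}(S)$. Now $V^*$ is the subbundle of the trivial
bundle $\g\otimes\cO$ with fibers $\uu_{f(z)}$, and the sections of
$\g\otimes K_{\bP^1}(S)$ are the forms $\varphi_\xi(z)\,dz$ with
$\sum_a\xi_a=0$. Such a form lies in the subbundle if and only if it
does so at a general point. Hence the conormal tuples which satisfy
(\ref{annih}) are precisely the elements of $\cH(F,f)$.
\end{proof}

Consider the incidence variety
\[
I_{d,w}:=\{(f,F)\in\Mor_d(X)\times Y\ |\ f \ \text{is a solution at} \ F\}
\]
and its projection $\pi$ to $Y$. The pairs $(x,F_a)$ with
$x\in X^\circ_{w_a}(F_a)$ form a $G$-orbit in $X\times\cB$, which is
smooth over both factors. Therefore $I_{d,w}$ is smooth over
$\Mor_d(X)$ and has dimension $\dim Y+e(d,w)$, and the fibers of $\pi$
are the schemes of solutions.

\begin{lemma}
\label{difflem}
The map $\pi$ is a submersion at $(f,F)$ if and only if $\cH(F,f)=0$.
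Moreover, every $\xi\in\cH(F,f)\subset T^*_FY$ annihilates the image
of $d\pi$ at $(f,F)$.
\end{lemma}
\begin{proof}
By the proof of Lemma \ref{obslem}, the kernel of $d\pi$ has dimension
$e(d,w)+\dim\cH(F,f)$, and this gives the first claim. Write a tangent
vector to $I_{d,w}$ as $(s,\,y_1\cdot F_1,\ldots,y_m\cdot F_m)$, with
$s\in\HH^0(f^*T_X)$ and $y_a\in\g$. Then $s(z_a)-y_a\cdot f(z_a)$ is
tangent to $X^\circ_{w_a}(F_a)$, so it is annihilated by $\xi_a$.
Summing over $a$ and using (\ref{annih}) gives
$\sum_a\langle\xi_a,y_a\rangle=0$.
\end{proof}

\section{Nilpotent tuples and the resultant}
\label{ntr}

We use two standard properties of the resultant of $s$ forms of
positive degrees $b_1,\ldots,b_s$ in $s$ variables
\cite[Ch.\ 13]{GKZ}. It is a polynomial in their coefficients which
vanishes exactly when the forms have a nonzero common zero, and a
linear substitution $A$ of the variables multiplies it by
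$(\det A)^{b_1\cdots b_s}$.

\begin{prop}
\label{resprop}
Definition {\em \ref{resdef}} gives a section $\Delta$ of $K_Y^{-D}$,
and $\Delta(F)\neq 0$ if and only if $F$ is very stable.
\end{prop}
\begin{proof}
The function $p_i(\varphi_\xi(z))$ has a pole of order at most $d_i$
at $z_a$, and the coefficient of $(z-z_a)^{-d_i}$ is $p_i(\xi_a)=0$.
Hence $q_i$ is a polynomial in $z$, whose coefficients are forms of
degree $d_i$ in $\xi$. As $d_i\geq 2$, we have $n_i\geq m-3\geq 0$.
Let $N:=\dim\cB$. Since $\dim\g=2N+r$ and $\sum_id_i=N+r$, the number
of forms is
\[
(2N+r)+(m-2)(N+r)-(m-1)r=mN=\dim Y.
\]
The product of their degrees is $D$. The resultants computed in local
frames of $T^*Y$ therefore glue to a section of
$(\det T^*Y)^{-D}=K_Y^{-D}$.

If $\sum_a\xi_a=0$, then $\varphi_\xi(z)=O(z^{-2})$ at infinity, so
\[
\deg q_i\leq m(d_i-1)-2d_i=n_i-1.
\]
The common zeros of our forms are thus the $\xi\in\cH(F)$ such that
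all $p_i(\varphi_\xi(z))$ vanish identically. These are the nilpotent
tuples, since the $p_i$ cut out the nilpotent cone of $\g$.
\end{proof}

\begin{prop}
\label{JMprop}
Let $\xi\in\cH(F)$ be nonzero and nilpotent. There is a parabolic
subgroup $P$ and a map $f:\bP^1\to G/P$, of some degree $d$, such that
\[
\xi\in\cH(F,f) \ \ \ \text{and} \ \ \ c_1(d)\leq(m-2)\eta.
\]
There is also a map $f':\bP^1\to G/B$ with $\xi\in\cH(F,f')$.
\end{prop}
\begin{proof}
The product $\psi(z):=\varphi_\xi(z)\prod_a(z-z_a)$ is a polynomial of
degree at most $m-2$, that is, a section of $\g\otimes\cO(m-2)$. It is
a nonzero nilpotent element of $\g\otimes\C(z)$. By the
Jacobson--Morozov theorem, which is valid over any field of
characteristic zero \cite[Ch.\ VIII, \S 11]{Bo}, it belongs to an
$\mathfrak{sl}_2$-triple whose semisimple element $h$ satisfies
$[h,\psi]=2\psi$. The sum of the eigenspaces of $\ad h$ with
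eigenvalue at least $j$ extends uniquely to a subbundle $V_{\geq j}$
of $\g\otimes\cO$ over $\bP^1$.

The generic fiber of $V_{\geq 0}$ is a parabolic subalgebra with
nilradical the generic fiber of $V_{\geq 1}$. It defines a
$\C(z)$-point of some $X=G/P$, hence a map $f:\bP^1\to X$. We have
$f^*T_X=(\g\otimes\cO)/V_{\geq 0}$ and $\xi\in\cH(F,f)$.

Let $V_j:=V_{\geq j}/V_{\geq j+1}$ and $r_j:=\rank V_j$. The relations
\[
V_{\geq j}^\perp=V_{\geq 1-j} \ \ \ \text{and} \ \ \
[\psi,V_{\geq j}]\subset V_{\geq j+2}\otimes\cO(m-2)
\]
hold generically, hence everywhere. Thus $V_j\cong V_{-j}^*$, and for
$j>0$ we obtain a map
\[
(\ad\psi)^j:V_{-j}\to V_j\otimes\cO(j(m-2)),
\]
which is generically an isomorphism by the representation theory of
$\mathfrak{sl}_2$. Comparing degrees gives
$2\deg V_{-j}\leq j(m-2)r_j$. Over an algebraic closure of $\C(z)$, we
may conjugate $h$ to a dominant element $h'$ of a Cartan subalgebra.
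Every simple root takes a value in $\{0,1,2\}$ on $h'$, by Dynkin's
theorem \cite[\S 3.5]{CM}. We conclude that
\[
c_1(d)=\sum_{j>0}\deg V_{-j}\leq\frac{m-2}{2}\sum_{j>0}jr_j
=\frac{m-2}{2}\sum_{\al>0}\al(h')\leq(m-2)\eta.
\]

Finally, the projection $G/B\to G/P$ is Zariski locally trivial, so
$f$ lifts over an open set, and hence over all of $\bP^1$, to a map
$f'$. Since $\uu_{f(z)}\subset\uu_{f'(z)}$, we have $\xi\in\cH(F,f')$.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}
\label{pfmain}

\subsection{The five conditions}
Conditions (a) and (b) are equivalent by Proposition \ref{resprop}.
Every element of a space $\cH(F,f)$ is nilpotent, so (b) implies (c)
by Lemma \ref{obslem}. Clearly (c) implies (d) and (e). Any map $f$ is
a solution at $F$ of exactly one problem, the one which records its
degree and the cells containing the points $f(z_a)$. If (b) fails,
then Proposition \ref{JMprop} and Lemma \ref{obslem} therefore show
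that both (d) and (e) fail.

Since $c_1(T_X)$ is ample, only finitely many effective degrees occur
in (e). Kleiman's theorem \cite{Kl}, applied to the action of $G^m$ on
$X^m$, shows that each of these problems is transverse on a dense open
subset of $Y$. Hence (e) holds for some $F$, and $\Delta\neq 0$.

\subsection{The number of solutions}
Let $U:=\{\Delta\neq 0\}\subset Y$ and suppose that $e(d,w)=0$. We
recall from \cite{FP} that the space of stable maps
$\ov{M}_{0,s}(X,d)$ is projective, of pure dimension
$\dim X+c_1(d)+s-3$. Let $M$ be the fiber of
$\ov{M}_{0,m}(X,d)\to\ov{M}_{0,m}$ over $(\bP^1;z_1,\ldots,z_m)$. It
contains $\Mor_d(X)$ as an open subset. Define the closed set
\[
J:=\{(\mu,F)\in M\times U\ |\ \mathrm{ev}_a(\mu)\in X_{w_a}(F_a)
\ \ \text{for all} \ a\}.
\]
We claim that $J=\pi^{-1}(U)\subset I_{d,w}$.

Let $(\mu,F)\in J$. The stable map $\mu$ consists of a map
$f:\bP^1\to X$ of some degree $d'$, together with trees of rational
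curves, each of nonzero degree, attached to $\bP^1$. The $a$-th marked
point is either $z_a$ itself, or lies on a tree attached at $z_a$, of
degree $\beta_a$, say. In the latter case, $f(z_a)$ belongs to
\[
\Gamma_a:=\mathrm{ev}_2\big(\mathrm{ev}_1^{-1}(X_{w_a}(F_a))\big),
\]
where the evaluation maps are those of $\ov{M}_{0,2}(X,\beta_a)$. The
map $\mathrm{ev}_1$ is $G$-equivariant, so all of its fibers have
dimension $c_1(\beta_a)-1$. The set $\Gamma_a$ is stable under the
stabilizer of $F_a$. It follows that the cell containing $f(z_a)$ has
codimension at least $\codim X_{w_a}-c_1(\beta_a)+1$.

Let $(d',w')$ be the problem solved by $f$ at $F$, and compare
$e(d',w')$ with $e(d,w)=0$. By the above, a tree at a point $z_a$
lowers the expected dimension by at least one. So does a tree attached
anywhere else, and so does a marked point $z_a$ which is mapped into
$X_{w_a}(F_a)\ssm X^\circ_{w_a}(F_a)$. But $e(d',w')\geq 0$, because
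the problem $(d',w')$ is transverse at $F$ and has a solution. None of
these cases can occur, and the claim is proved.

The map $\pi^{-1}(U)\to U$ is therefore proper, and it is \'etale by
Lemma \ref{difflem}. As $U$ is connected, all of its fibers have the
same cardinality. For general $F$ this number is the Gromov--Witten
invariant \cite[\S 10]{FP}. This completes the proof of Theorem
\ref{mainthm}.

\subsection{Proof of Corollary \ref{intcor}}
Let $2\rho$ be the sum of the positive roots. By the Borel--Weil
theorem, a section of $K_{\cB}^{-D}$ restricts on the opposite big
cell to a matrix coefficient $u\mapsto\ell(u\cdot v)$, where $v$ is a
highest weight vector of the irreducible representation with highest
weight $2D\rho$. The difference between its highest and lowest weights
is $4D\rho$, which has height $2D\eta$. Hence $\Delta$ is a nonzero
polynomial of degree at most $2D\eta$ in each variable $t_{a,\al}$,
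and it cannot vanish on the whole grid $\{0,\ldots,2D\eta\}^{mN}$. For
$\Sp_{2n}(\C)$ we have $D\leq(2n)^{mn^2}$ and $\eta\leq 2n^3$.
\qed

\section{The proof of Theorem \ref{purethm}}
\label{pfpure}

\subsection{Purity}
Fix $X=G/P$, and write $I_w$ and $e(w)$ for $I_{0,w}$ and $e(0,w)$.
The varieties $I_w$ partition $X\times Y$. Call a point $(x,F)$ {\em
critical} if $\cH(F)\cap\uu_x^{\,m}\neq 0$. This says that the map of
vector bundles with fibers
\[
\uu_x^{\,m}\to\g\oplus\bigoplus_a\g/\n_{F_a},
\qquad
\xi\mapsto\Big(\sum_a\xi_a,\ \ov{\xi}_1,\ldots,\ov{\xi}_m\Big)
\]
is not injective at $(x,F)$. The critical points thus form a closed
subset of $X\times Y$. Its image in $Y$ is $Z_X$ by Lemma
\ref{obslem}, so $Z_X$ is closed. By Theorem \ref{mainthm}, $Z_X$ is
contained in $\{\Delta=0\}$. It remains to find, for each $F\in Z_X$,
an irreducible subvariety of $Z_X$ through $F$ of dimension at least
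$\dim Y-1$.

Among the critical points $(x,F)$ over $F$, choose one whose stratum
$I_w$ has $e(w)$ minimal.

\medskip
\noin {\bf Case 1.} Suppose that $e(w)\geq 0$. Let $A$ be the set of
$x'\in\bigcap_aX_{w_a}(F_a)$ such that $(x',F)$ is critical. It is
closed in $X$. A point on the boundary of one of these Schubert
varieties belongs to a stratum of smaller expected dimension, so our
choice of $w$ forces $A\subset\bigcap_aX^\circ_{w_a}(F_a)$. Since a
Schubert cell is affine and $A$ is projective, the set $A$ is finite.

By Lemma \ref{difflem}, the critical points in $I_w$ form the locus
where the map $d\pi$, from a bundle of rank $\dim Y+e(w)$ to one of
rank $\dim Y$, is not surjective. Each component of such a
determinantal locus has codimension at most $e(w)+1$. A component $W$
through $(x,F)$ thus has dimension at least $\dim Y-1$. Its fiber over
$F$ is finite and nonempty, so $\dim\ov{\pi(W)}=\dim W$. Hence
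$\ov{\pi(W)}$ is the required subvariety.

\medskip
\noin {\bf Case 2.} Suppose that $e(w)<0$. For any sequence $v$ of
indices, let
\[
Y_v:=\Big\{F'\in Y\ \Big|\ \bigcap_aX_{v_a}(F'_a)\neq\emptyset\Big\}.
\]
This is the image of the closure $\ov{I}_v$, which is a bundle over
$X$ whose fiber is a product of Schubert varieties in $\cB$. Hence
$Y_v$ is closed and irreducible. If $Y_v\neq Y$, then no stratum
contained in $\ov{I}_v$ dominates $Y$. All points of these strata are
then critical by Lemma \ref{difflem}, and so $Y_v\subset Z_X$.

We have $F\in Y_w$ and $\dim Y_w\leq\dim Y+e(w)<\dim Y$. If
$X_{v_a}\neq X$, then $X_{v_a}$ is not stable under some minimal
parabolic subgroup $Q\supset B$, and $QX_{v_a}$ is a larger Schubert
variety. Let $v'$ be obtained from $v$ by making this replacement.
Then $Y_{v'}$ is the union of those fibers of the $\bP^1$-bundle
\[
Y\to\cB^{a-1}\times G/Q\times\cB^{m-a}
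\]
which meet $Y_v$. In particular $Y_v\subset Y_{v'}$ and
$\dim Y_{v'}\leq\dim Y_v+1$. Starting from $w$ and repeating this step
until every Schubert variety equals $X$, we obtain an increasing chain
from $Y_w$ to $Y$ in which the dimension grows by at most one at a
time. Some member of the chain has dimension $\dim Y-1$. It contains
$F$ and lies in $Z_X$.

\subsection{Gradients}
The remaining assertion rests on the next result.

\begin{prop}
\label{gradprop}
Let $C$ be an irreducible component of $\{\Delta=0\}$. For general
$F\in C$, the nilpotent elements of $\cH(F)$ are exactly the multiples
of the gradient of $C$.
\end{prop}
\begin{proof}
For each of the finitely many problems $(d,w)$ in Theorem
\ref{mainthm}(e), consider the algebraic set
\[
\{(f,F,\xi)\ |\ (f,F)\in I_{d,w},\ F\in C,\ \xi\in\cH(F,f)\}.
\]
By Proposition \ref{JMprop}, every nonzero nilpotent tuple over $C$
occurs in one of these sets. A general $F\in C$ avoids the images of
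those irreducible components which do not dominate $C$. Let $W$ be a
component which does. At a general point $(f,F,\xi)$ of $W$, the
tangent space to $W$ surjects onto $T_FC$, by generic smoothness.
Hence $T_FC$ lies in the image of $d\pi$, and Lemma \ref{difflem}
shows that $\xi$ annihilates $T_FC$. This last condition is closed
over the smooth locus of $C$, so it holds at all points of $W$ above
that locus.

For general $F\in C$, every nilpotent tuple therefore lies on the
conormal line to $C$. There is a nonzero one because $\Delta(F)=0$.
\end{proof}

Since $Z_X$ is closed, it contains $C$ if and only if it contains a
general point $F$ of $C$. By Lemma \ref{obslem}, this means that
$\cH(F)\cap\uu_x^{\,m}\neq 0$ for some $x\in X$. The elements of this
space are nilpotent, so Proposition \ref{gradprop} completes the proof
of Theorem \ref{purethm}.

\section{Symplectic Grassmannians}
\label{symp}

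\subsection{Proof of Theorem \ref{IGthm}}
Let $(E,\omega)$ be a symplectic space of dimension $2n$ over a field
of characteristic zero. For an isotropic subspace $\Sigma$, the
nilradical of its stabilizer is
\[
\uu_\Sigma=\{\zeta\in\mathfrak{sp}(E)\ |\ \zeta E\subset\Sigma^\perp,\ \
\zeta\Sigma^\perp\subset\Sigma,\ \ \zeta\Sigma=0\}.
\]

\begin{lemma}
\label{cubelem}
Let $\zeta_1,\ldots,\zeta_s\in\mathfrak{sp}(E)$ and $0\leq k<n$. There
is an isotropic subspace $\Sigma$ of dimension at least $n-k$ with all
$\zeta_a\in\uu_\Sigma$ if and only if $\zeta_a\zeta_b\zeta_c=0$ for
all $a,b,c$ and $\rank\,(\zeta_a\zeta_b)\leq 2k$.
\end{lemma}
\begin{proof}
Let $I:=\sum_a\zeta_aE$, so that $I^\perp=\bigcap_a\ker\zeta_a$. Since
\[
\omega(\zeta_ax,\zeta_by)=-\omega(x,\zeta_a\zeta_by),
\]
the rank of the block matrix $(\zeta_a\zeta_b)$ equals the rank of the
restriction of $\omega$ to $I$. Denote it by $2j$.

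If $\Sigma$ exists, then the triple products vanish. Moreover
$I\subset\Sigma^\perp$, and hence
$2j\leq\dim(\Sigma^\perp/\Sigma)\leq 2k$.

Conversely, suppose that the triple products vanish and $j\leq k$. Let
$R:=I\cap I^\perp$. Then $R^\perp/R$ is the orthogonal direct sum of
the symplectic spaces $I/R$ and $I^\perp/R$, and the first has
dimension $2j$. Choose $\Sigma$ so that $\Sigma/R$ is Lagrangian in
$I^\perp/R$. It is isotropic of dimension $n-j$, and
$\Sigma^\perp=I+\Sigma$. We have $\zeta_a\Sigma=0$ and
$\zeta_aE\subset I\subset\Sigma^\perp$. The vanishing of the triple
products gives $\zeta_aI\subset I^\perp$, and therefore
$\zeta_a\Sigma^\perp=\zeta_aI\subset R\subset\Sigma$.
\end{proof}

Apply Lemma \ref{cubelem} over $\C$ to $\xi_1,\ldots,\xi_m$. Together
with Lemma \ref{obslem}, this gives the criterion in part (a) of
Theorem \ref{IGthm}, and the statement on gradients follows from
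Theorem \ref{purethm}. For part (b), apply the lemma over $\C(z)$ to
the single element $\varphi_\xi$. An isotropic subspace of dimension
$n-j$ in $\C(z)^{2n}$ is the same as a map $\bP^1\to\IG(n-j,2n)$, so
Lemma \ref{obslem} again concludes the proof.

\subsection{Proof of Corollary \ref{qccor}}
Suppose that $m=3$ and that some problem on $\LG(n,2n)$ is not
transverse at $F$. By Theorem \ref{IGthm}(b) with $k=0$, there is a
nonzero $\xi\in\cH(F)$ with $\varphi_\xi^2=0$. Write
\[
\varphi_\xi(z)\prod_a(z-z_a)=A_0+zA_1.
\]
Then $A_0^2=A_1^2=A_0A_1+A_1A_0=0$, so every word of length three in
$A_0$ and $A_1$ vanishes. Each $\xi_a$ is a multiple of $A_0+z_aA_1$,
and hence $\xi_a\xi_b\xi_c=0$. This also implies that
$\sum_a\xi_aE\neq E$, so $\rank\,(\xi_a\xi_b)\leq 2(n-1)$. By Theorem
\ref{IGthm}(a) with $k=n-1$, some classical problem on some symplectic
Grassmannian is not transverse at $F$.
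\qed

\subsection{The case of rank one}
We finish with an example in which the degree of $\Delta$ determines
all of its factors.

\begin{example}
Let $G=\Sp_2(\C)$, so that $\cB=\bP^1$ and $F_a=[x_a:y_a]$. Here
$D=2^{m-3}$, and $\Delta$ has degree $2^{m-2}$ in each $F_a$. For a
subset $S\subset\{1,\ldots,m\}$ of size $2d+2$, let
\[
\delta_S:=\det\big(x_a,\,x_az_a,\ldots,x_az_a^d,\
y_a,\,y_az_a,\ldots,y_az_a^d\big)_{a\in S}.
\]
This vanishes exactly when there are binary forms $p$ and $q$ of
degree $d$, not both zero, with $x_ap(z_a)+y_aq(z_a)=0$ for all
$a\in S$. If their greatest common divisor has degree $s$, then at
least $2d+2-s$ of these points $F_a$ are values $f(z_a)$ of a map $f$
of degree $d-s$. This is a problem of negative expected dimension, so
$\Delta(F)=0$.

The locus in $(\bP^1)^S$ which corresponds to a given $s$ has
dimension at most $2d+1-s$, and for $s=0$ it is irreducible. Hence
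$\delta_S$ is nonzero and has an irreducible zero set. Being of degree
one in each $F_a$ for $a\in S$, it is an irreducible polynomial. Each
index $a$ lies in $2^{m-2}$ subsets of even size, and comparing
degrees we obtain
\[
\Delta=\text{const}\cdot\prod_{S\neq\emptyset,\ |S|\ \text{even}}\delta_S .
\]
The factors with $|S|=2$ define $Z_{\bP^1}$. When $m=4$ there is one
further factor, which vanishes when the cross ratio of the four flags
equals that of the four marked points. It comes from a problem with
$c_1(d)=2=(m-2)\eta$, so the bound in Theorem \ref{mainthm}(e) is
attained.
\end{example}

\end{document}
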